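\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Consecutive Polynomial Sequences]{Short Proofs for Consecutive Polynomial Sequences over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez-P\'erez, Ostafe and Sha studied the truncations of a power series with non-zero coefficients in a finite field. We give a short direct proof of their theorem on the largest degree of irreducible factors, and also of their bounds for the number of irreducible factors and for the number of sequences with all truncations irreducible. The polynomial $ABC$ theorem, the large sieve, Stickelberger's theorem and the Weil bound are no longer needed. Each estimate is obtained in a stronger form and in every characteristic.
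\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\Fq$ be a finite field of characteristic $p$. A finite or infinite sequence $u_0,u_1,\ldots$ in $\Fq^*$ gives rise to the \emph{consecutive polynomial sequence}
$$
f_n=u_0+u_1X+\cdots+u_nX^n,\qquad n\ge 1.
$$
Following a question of van der Poorten \cite{Poorten} on chains of primes, Mullen and Shparlinski \cite[Problem 31]{MuShp} asked for how long such a sequence can remain irreducible. Chou and Cohen \cite{CC} found a lower bound for this length, and G\'omez-P\'erez, Ostafe and Sha \cite{GOS} went on to study how the terms factor. More recently, Kuperberg and Lal\'in \cite{KL} have estimated the mean and variance of the number of irreducible truncations of a polynomial.

We keep the notation of \cite{GOS}:
\begin{itemize}
\item $D(f)$ is the largest degree of an irreducible factor of $f\in\Fq[X]$;
\item $\omega(f)$ counts the distinct monic irreducible factors of $f$;
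\item $I_N$ counts the tuples $(u_0,\ldots,u_N)\in(\Fq^*)^{N+1}$ for which all of $f_1,\ldots,f_N$ are irreducible.
\end{itemize}
The constants implied by $O$, $\ll$ and $\gg$ are absolute, and ``almost all'' refers to natural density.

Our starting point is the main theorem of \cite{GOS} on $D(f_n)$, which is stated there for odd $q$.

\begin{theorem}[{\cite[Theorem 3.1]{GOS}}]
\label{thm:main}
Let $\{f_n\}$ be an infinite consecutive polynomial sequence, let $n\ge 2q-1$, and put $\lambda=\log_q((n+1)/2)$. For every integer $d$ with $0<d\le\lambda$,
\begin{equation}
\label{eq:D1}
\max\{D(f_n),D(f_{n+d})\}>\lambda-\log_q\lambda .
\end{equation}
If in addition $p\nmid n+1$ or $p\nmid d$, then
\begin{equation}
\label{eq:D2}
\max\{D(f_n),D(f_{n+d})\}>\lambda .
\end{equation}
\end{theorem}

It implies that $D(f_n)\gg\log_q n$ for almost all $n$. The other principal estimates of \cite{GOS} are its Theorems 4.2, 5.1 and 5.4: for odd $q$, $m\ge0$ and $H,N\ge2$,
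\begin{gather}
\omega(f_{m+1}\cdots f_{m+H})\gg\frac{(m+H)H}{m+H\log(m+H)},\label{eq:omega}\\
I_N<3^{-N/7+1}q^{N+1},\label{eq:I1}\\
I_N<2^{-N+1}q^{N+1}+N^2q^{N+1/2}+N^4q^N.\label{eq:I2}
\end{gather}
We know of no proofs of these results other than the original ones.

\subsection{Our results and methods}

We prove Theorem~\ref{thm:main} and \eqref{eq:omega}--\eqref{eq:I2} from first principles, for all $q$. References serve only to give credit.

In Section~\ref{sec:degree} we prove a single inequality, valid for all $n,d\ge1$, which contains both \eqref{eq:D1} and \eqref{eq:D2}. The proof in \cite{GOS} applies the polynomial $ABC$ theorem \cite{Mason,Stothers} to a triple built from $f_n$, $f_{n+d}$ and their difference. It therefore has to count the roots of the difference too, and this involves an auxiliary degree threshold, a separate degenerate case and a further inequality which depends on $d\le\lambda$. We work with the quotient $f_{n+d}/f_n$ and take one logarithmic derivative. This device is classical, and it also underlies Mason's proof of the $ABC$ theorem. Used directly, it needs nothing about the difference except its order at $0$, so all the steps just listed disappear, together with the appeal to the $ABC$ theorem. We also show that the term $\log_q\lambda$ in \eqref{eq:D1} cannot be removed.

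In Section~\ref{sec:omega} we observe that many of the quotients $f_k/f_{k-1}$ are multiplicatively independent. This replaces the count of prime power divisors in \cite{GOS}, and improves \eqref{eq:omega} to
$$
\omega(f_{m+1}\cdots f_{m+H})\ge H/2 .
$$

In Section~\ref{sec:IN} we improve \eqref{eq:I1} and \eqref{eq:I2} to
$$
I_N<2^{-\lfloor N/2\rfloor}q^{N+1}
\qquad\text{and}\qquad
I_N<2^{-N+1}q^{N+1}+q^{N+1/2}.
$$
In \cite{GOS}, the bound \eqref{eq:I1} rests on a large sieve estimate of Johnsen \cite{Johnsen}. The bound \eqref{eq:I2} rests on Stickelberger's theorem, the Weil bound, a proof that products of discriminants are not squares, and a specialisation lemma. We use only the fact that an irreducible polynomial of degree at least $2$ has no root in $\Fq$. The two bounds then come from the mean and the variance of one counting function.

\section{Preliminaries}
\label{sec:prel}

Let $\cU$ be the multiplicative group of rational functions $R\in\overline{\F}_q(X)$ with $R(0)=1$. For $R\in\cU$ with $R\ne1$, let $\nu(R)$ be the order of vanishing of $R-1$ at $0$. Thus
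$$
R=1+cX^{\nu(R)}+\cdots,\qquad c\ne0 .
$$
Put $f_0=u_0$. Since $u_0$ and $u_{n+1}$ are non-zero,
\begin{equation}
\label{eq:ratio}
\nu(f_{n+d}/f_n)=n+1,\qquad n\ge0,\ d\ge1 .
\end{equation}

The following fact is standard in the study of principal units of local fields; compare \cite[Chapter II, \S5]{Neukirch}.

\begin{lemma}
\label{lem:power}
Let $R\in\cU$, $R\ne 1$. If $a$ is an integer not divisible by $p$, and $P\ge1$ is a power of $p$, then $R^{aP}\ne1$ and $\nu(R^{aP})=P\nu(R)$.
\end{lemma}

\begin{proof}
If $R=1+cX^k+\cdots$, then $R^a=1+acX^k+\cdots$, and so $R^{aP}=1+(ac)^PX^{kP}+\cdots$.
\end{proof}

\section{The Largest Degree of Irreducible Factors}
\label{sec:degree}

In this section and the next, $\{f_n\}$ is any consecutive polynomial sequence long enough to contain the terms mentioned.

\begin{theorem}
\label{thm:degree}
Let $n,d\ge1$, and let $Q$ be the largest power of $p$ dividing both $n+1$ and $d$. Then
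$$
\max\{D(f_n),D(f_{n+d})\}>\log_q\frac{n+1}{2Q}.
$$
\end{theorem}

\begin{proof}
Factor $f_{n+d}/f_n$ over $\overline{\F}_q$, and let $P$ be the largest power of $p$ dividing all the exponents. Then
$$
\frac{f_{n+d}}{f_n}=R^P,\qquad R=\prod_{i=1}^r(1-X/\alpha_i)^{e_i},
$$
where $\alpha_1,\ldots,\alpha_r$ are distinct roots of $f_nf_{n+d}$ and the integers $e_i$ are not all divisible by $p$. Comparing degrees gives $d=P\sum e_i$, while \eqref{eq:ratio} and Lemma~\ref{lem:power} give $n+1=P\nu(R)$. Hence $P\le Q$.

Now write
$$
\frac{R'}{R}=\sum_{i=1}^r\frac{e_i}{X-\alpha_i}=\frac{W}{(X-\alpha_1)\cdots(X-\alpha_r)},
$$
where $W$ is a polynomial of degree at most $r-1$. The sum has a pole at each $\alpha_i$ with $p\nmid e_i$, so $W\ne0$. The left-hand side vanishes at $0$ to order at least $\nu(R)-1$, and hence so does $W$. Therefore $\nu(R)\le r$.

Finally, if $M=\max\{D(f_n),D(f_{n+d})\}$, then each $\alpha_i$ lies in a field $\F_{q^j}$ with $j\le M$. Thus
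\[
\frac{n+1}{Q}\le\nu(R)\le r\le q+q^2+\cdots+q^M<2q^M. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in Theorem~\ref{thm:degree} equals $\lambda-\log_qQ$. Since $Q\le d\le\lambda$, we get \eqref{eq:D1}. If $p\nmid n+1$ or $p\nmid d$, then $Q=1$ and we get \eqref{eq:D2}.
\end{proof}

As $d$ is now unrestricted, the bound for almost all $n$ also becomes more precise.

\begin{corollary}
\label{cor:almost}
If $\{f_n\}$ is infinite, then for almost all $n$ we have
$$
D(f_n)>\frac{\log n-2\log\log n}{\log q}.
$$
\end{corollary}

\begin{proof}
Let $E$ be the set of $n\in[8,x]$ for which this fails, and put $t=x/(\log x)^2$. Since $n/(\log n)^2$ increases for $n\ge8$, we have $q^{D(f_n)}\le t$ for all $n\in E$. If $n\in E$ and $n<\max E$, apply Theorem~\ref{thm:degree} with $n+d=\max E$. It shows that $n+1=kQ$, where $k<2t$ is a positive integer and $Q\le x$ is a power of $p$. Hence $|E|\le1+2t(1+\log_px)\ll x/\log x$.
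\end{proof}

The next example shows that \eqref{eq:D1} is optimal up to an additive constant.

\begin{example}
Take all $u_i=1$, let $d\ge3$ be a power of $p$, and let $n+1=(q^d-1)d$. Then
$$
f_n=\frac{(X^{q^d-1}-1)^d}{X-1},\qquad f_{n+d}=(X-1)^{dq^d-1}.
$$
Here $q^\lambda=(q^d-1)d/2$, so $d\le\lambda\le2d$ and $q^\lambda\ge q^dd/4\ge q^d\lambda/8$. Thus Theorem~\ref{thm:main} applies, and
$$
\max\{D(f_n),D(f_{n+d})\}=d\le\lambda-\log_q\lambda+\log_q8 .
$$
\end{example}

\section{The Number of Irreducible Factors}
\label{sec:omega}

\begin{theorem}
\label{thm:omega}
For all integers $m\ge0$ and $H\ge2$,
$$
\omega(f_{m+1}\cdots f_{m+H})\ge H-\left\lceil\frac{H-1}{p}\right\rceil\ge\frac H2 .
$$
\end{theorem}

\begin{proof}
Let $R_1,\ldots,R_t$ be the quotient $f_{m+1}/f_0$ together with the quotients $f_k/f_{k-1}$ for which $m+2\le k\le m+H$ and $p\nmid k$. Then
$$
t\ge H-\lceil(H-1)/p\rceil\ge H/2,
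$$
and by \eqref{eq:ratio} the numbers $\nu(R_i)$ are distinct and prime to $p$.

Let $e_1,\ldots,e_t$ be integers, not all zero. By Lemma~\ref{lem:power}, the numbers $\nu(R_i^{e_i})$ with $e_i\ne0$ are distinct. If $\ell$ is the least of them, then $X^\ell$ has a non-zero coefficient in the expansion of $\prod R_i^{e_i}$, so this product is not $1$. Hence $R_1,\ldots,R_t$ generate a free abelian group of rank $t$.

This group lies in the group generated by the polynomials $g/g(0)$, where $g$ runs over the monic irreducible factors of $f_{m+1}\cdots f_{m+H}$. There are therefore at least $t$ such factors.
\end{proof}

The right-hand side of \eqref{eq:omega} is at most $H/\log2$, so \eqref{eq:omega} follows. So does the explicit bound $\omega(f_1\cdots f_H)\ge H/(4\log H)$ for $H\ge3$ in \cite[Theorem 4.2]{GOS}.

\section{The Number of Consecutive Irreducible Sequences}
\label{sec:IN}

\subsection{Reduction to counting collisions}

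Let $\cA_n\subseteq\Fq^{n+1}$ be the set of tuples counted by $I_n$. In particular $\cA_0=\Fq^*$, $I_0=q-1$ and $I_1=(q-1)^2$. As in \cite{CC}, we pass to reciprocal polynomials. For $n\ge2$ and $\bu=(u_0,\ldots,u_{n-1})\in\Fq^n$, put
$$
F_\bu(X)=u_0X^n+u_1X^{n-1}+\cdots+u_{n-1}X .
$$
Let $C(\bu)$ be the number of \emph{collisions} of $F_\bu$, that is, of two-element subsets $\{x,y\}\subseteq\Fq$ with $F_\bu(x)=F_\bu(y)$. After division by $x-y$, this condition becomes the linear equation
\begin{equation}
\label{eq:collision}
u_{n-1}+\sum_{j=2}^n\frac{x^j-y^j}{x-y}\,u_{n-j}=0 .
\end{equation}

Counting collisions is a classical way to estimate value sets; see \cite{CS}. The average over the linear coefficient in Theorem~\ref{thm:I1} goes back to Carlitz \cite{Carlitz}. Second moments of value sets were studied by Uchiyama \cite{Uchiyama}; see also \cite{MPP}. The following lemma connects these ideas with $I_n$.

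\begin{lemma}
\label{lem:collision}
For $n\ge2$ we have $I_n\le\sum_{\bu\in\cA_{n-1}}C(\bu)$.
\end{lemma}

\begin{proof}
Let $(\bu,u_n)\in\cA_n$. Then $\bu\in\cA_{n-1}$, and the polynomial $F_\bu(X)+u_n=X^nf_n(1/X)$ has no root in $\Fq$. So $-u_n$ is not a value of $F_\bu$ on $\Fq$. If the non-empty fibres of $F_\bu\colon\Fq\to\Fq$ have sizes $m_1,\ldots,m_v$, then the number of omitted values is
\[
q-v=\sum_{i=1}^v(m_i-1)\le\sum_{i=1}^v\binom{m_i}2=C(\bu). \qedhere
\]
\end{proof}

\subsection{Upper bounds}

\begin{theorem}
\label{thm:I1}
For every $N\ge2$ we have $I_N<2^{-\lfloor N/2\rfloor}q^{N+1}$.
\end{theorem}

\begin{proof}
Let $n\ge2$. Given $u_0,\ldots,u_{n-2}$ and $\{x,y\}$, exactly one $u_{n-1}\in\Fq$ satisfies \eqref{eq:collision}. Since $\cA_{n-1}\subseteq\cA_{n-2}\times\Fq$, Lemma~\ref{lem:collision} gives
$$
I_n\le\binom q2I_{n-2}\le\frac{q^2}{2}I_{n-2}.
$$
The result follows by induction from $I_0<q$ and $I_1<q^2$.
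\end{proof}

This implies \eqref{eq:I1}, because $2^{-\lfloor N/2\rfloor}\le\sqrt2\cdot2^{-N/2}<3\cdot3^{-N/7}$. The next theorem implies \eqref{eq:I2}.

\begin{theorem}
\label{thm:I2}
For every $N\ge2$ we have $I_N<2^{-N+1}q^{N+1}+q^{N+1/2}$.
\end{theorem}

\begin{proof}
Put $\delta_n=I_n/q^{n+1}$. By Theorem~\ref{thm:I1}, $\delta_n<1/2$ for all $n\ge2$.

Let $n\ge3$ and choose $\bu\in\Fq^n$ uniformly at random. The coefficients of $u_{n-1}$, $u_{n-2}$ and $u_{n-3}$ in \eqref{eq:collision} are
$$
1,\qquad x+y,\qquad (x+y)^2-xy,
$$
and they determine $\{x,y\}$. Distinct pairs thus give non-proportional linear forms. So the $\binom q2$ events \eqref{eq:collision} have probability $1/q$ and are pairwise independent. Hence $C=C(\bu)$ has mean $\mu=(q-1)/2$ and variance $\mu(1-1/q)<q/2$.

Let $Y$ be the indicator of the event $\bu\in\cA_{n-1}$, which has probability $\delta_{n-1}$. By Lemma~\ref{lem:collision} and the Cauchy--Schwarz inequality,
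$$
q\delta_n\le\mathbb E[YC]=\mu\delta_{n-1}+\mathbb E[Y(C-\mu)]
\le\frac q2\,\delta_{n-1}+\sqrt{\frac q2\,\delta_{n-1}} .
$$
Using $\delta_{n-1}<1/2$ under the square root, we obtain
$$
\delta_n<\tfrac12\bigl(\delta_{n-1}+q^{-1/2}\bigr).
$$
Induction from $\delta_2<1/2$ now gives $\delta_N<2^{-N+1}+q^{-1/2}$.
\end{proof}

Like \eqref{eq:I1} and \eqref{eq:I2}, these bounds are uniform in $N$ and $q$. For fixed $N$ and $q\to\infty$, the deeper method of \cite{CC} gives $I_N\sim q^{N+1}/N!$; see \cite[Section 5.4]{GOS}.

\section{Open Questions}

Our arguments do not decide whether an infinite consecutive polynomial sequence can consist of irreducible polynomials. A positive answer to the following question would rule this out, on taking $\varepsilon<1/q$.

\begin{question}
Given $\varepsilon>0$, is $I_N\le\varepsilon^Nq^{N+1}$ for all sufficiently large $N$?
\end{question}

It is asked in \cite{GOS} whether almost every $f_n$ has an irreducible factor dividing no earlier term. Theorem~\ref{thm:omega}, which gives $\omega(f_1\cdots f_H)\ge(1-1/p)H-1$, suggests a weaker problem.

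\begin{question}
Does every infinite consecutive polynomial sequence satisfy $\omega(f_1\cdots f_H)\ge(1-o(1))H$ as $H\to\infty$?
\end{question}

\end{document}
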